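\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\wb}{\overline W}
\newcommand{\ba}{\overline\alpha}
\newcommand{\bb}{\overline\beta}
\newcommand{\half}{\tfrac12}

\begin{document}
\title{The Infinite-State Chiral Potts Models:\\
A Direct Proof of the Star-Triangle Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Au-Yang and Perk found three chiral solutions of the star-triangle
equation, with spins on the integers, the circle and the line, and a
two-sided hypergeometric sum, by letting $N\to\infty$ in the chiral
Potts model. We prove all four identities without using the $N$-state
model. The sum, and with it the integer case, comes from one telescoping
relation. The two continuous cases come together from Euler's beta
integral on three arcs. A missing factor in the constant for the line is
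restored.
\end{abstract}

\section{Introduction}

The integrable chiral Potts model \cite{AMPTY,BPA} deforms the $N$-state
model of Fateev and Zamolodchikov \cite{FZ} into one whose rapidities lie
on a curve of higher genus. Au-Yang and Perk \cite{AP} showed that it has
three limits as $N\to\infty$, each solving the star-triangle equation.
From the first they deduced a summation formula for a two-sided
${}_3\mathrm H_3$ series, subject to one linear and one trigonometric
condition.

Their proof starts from the star-triangle equation for finite $N$
\cite{APTa} and the determinant formula for its scalar factor \cite{MS}.
To carry these through the limit they use the dual weights, an asymptotic
expansion in Bernoulli polynomials, and estimates showing that the three
regimes do not mix. An analytic continuation along the trigonometric
condition then gives the general sum. They expected that the sum would
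also have a direct proof. The later accounts \cite{PA06,AP16} still
obtain it from the limit, and we know of no other proof of the chiral
identities.

Here we shall verify the identities at $N=\infty$ itself. For the sum, the
two conditions say exactly that the summand behaves as $n^{-2}$, with
coefficient one, at both ends. The boundary terms of a telescoping sum
therefore cancel, leaving a first-order recurrence. For the integrals, the
chiral factors are constant on each of the three arcs between the outer
spins. The result can then depend only on the cyclic order of these spins,
and the rapidity curve makes the two orders agree.

The techniques are old. Cutting the contour into three beta integrals is
the usual way to treat the nonchiral integral of \cite{Sy,Za,FZ}; the
version closest to ours is Lemma 2.1 of Neretin \cite{Ne}. Summing a series
by a recurrence and a limit is Gauss's method for ${}_2\mathrm F_1(1)$
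\cite{AAR}. It underlies the method of Wilf and Zeilberger \cite{WZ}, and
Chu \cite{Chu} has applied it to Dougall's two-sided sums. What we add is
the treatment of the chirality just described.

Section \ref{s2} defines the models and states the identities. In section
\ref{s3} we reduce the integer case to the two-sided sum and prove the two
continuous cases. The sum is proved in section \ref{s4}, and section
\ref{s5} contains some remarks. Appendix \ref{sA}, on which no proof
depends, recovers the weights as large-$N$ limits.

\section{Infinite-State Chiral Potts Models}\label{s2}

In this section we recall the definitions and results of \cite{AP}, and
list the classical formulae that we shall use.

\subsection{Rapidity variables}

Fix complex $k$ and $k'\ne0$ with $k^2+k'^2=1$. As in subsection 2.3 of
\cite{AP}, a rapidity $p$ is a triple of complex numbers
$(\theta_p,\phi_p,\gamma_p)$ satisfying, for both signs,
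\begin{equation}
k'e^{\gamma_p\pm i\pi\lambda_p}=e^{\pm i\theta_p}+k,\qquad
\lambda_p\equiv\frac{\theta_p+\phi_p}{2\pi}.
\label{rap}
\end{equation}
To two rapidities belong the parameters
\begin{equation}
\begin{aligned}
\alpha_{pq}&=\frac12+\frac{\phi_p-\theta_q}{2\pi},&\qquad
\beta_{pq}&=\frac12+\frac{\phi_q-\theta_p}{2\pi},\\
\ba_{pq}&=\frac{\phi_q-\phi_p}{2\pi},&
\bb_{pq}&=1+\frac{\theta_p-\theta_q}{2\pi}.
\end{aligned}
\label{par}
\end{equation}

We need two consequences of (\ref{rap}). Moving $k$ to the left and
multiplying the two equations, we get
\begin{equation}
k'\sinh\gamma_p=k\cos\pi\lambda_p.
\label{curve}
\end{equation}
Multiplying them instead by $e^{\mp i\theta_p/2}$, and then adding and
subtracting, we get
\[
\cos\half\theta_p=\kappa^{-1}e^{\gamma_p}\cos\half\phi_p,\qquad
\sin\half\theta_p=\kappa\,e^{\gamma_p}\sin\half\phi_p,\qquad
\kappa\equiv\frac{1+k}{k'}=\frac{k'}{1-k}.
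\]
By the addition formulae, $e^{-\gamma_p}\cos\half(\theta_p-\phi_q)$ is
thus symmetric in $p$ and $q$, while
$\sin\half(\theta_q-\theta_p)=e^{\gamma_p+\gamma_q}\sin\half(\phi_q-\phi_p)$.
In terms of (\ref{par}) this reads
\begin{equation}
\sin\pi\beta_{pq}=e^{\gamma_p-\gamma_q}\sin\pi\alpha_{pq},\qquad
\sin\pi\bb_{pq}=e^{\gamma_p+\gamma_q}\sin\pi\ba_{pq}.
\label{sines}
\end{equation}

\subsection{Boltzmann weights}

In regime I the spins are integers. With $(z)_n=\Gamma(z+n)/\Gamma(z)$,
the weights are
\begin{equation}
W_{pq}(n)=\frac{(\alpha_{pq})_n}{(\beta_{pq})_n},\qquad
\wb_{pq}(n)=\frac{(\ba_{pq})_n}{(\bb_{pq})_n}.
\label{w1}
\end{equation}
In regime II the spins are real numbers modulo $2\pi$, and in regime III
they are real numbers. In both cases
\begin{equation}
W_{pq}(x)=e^{(\gamma_p-\gamma_q)\epsilon(x)}|s(x)|^{\lambda_p-\lambda_q},
\qquad
\wb_{pq}(x)=e^{(\gamma_p+\gamma_q)\epsilon(x)}|s(x)|^{\lambda_q-\lambda_p-1},
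\label{w23}
\end{equation}
where
\[
\begin{array}{lll}
\text{II:}\quad&s(x)=\sin\half x,\qquad&
\epsilon(x)=x/2\pi-\lfloor x/2\pi\rfloor,\\[3pt]
\text{III:}&s(x)=x,&\epsilon(x)=-\half\operatorname{sign}x.
\end{array}
\]

\subsection{The identities to be proved}

The first three identities are the star-triangle equations
\begin{equation}
\int_w\wb_{qr}(b-w)\,W_{pr}(a-w)\,\wb_{pq}(w-c)
=R_{pqr}\,W_{pq}(a-b)\,\wb_{pr}(b-c)\,W_{qr}(a-c),
\label{ste}
\end{equation}
with the following measures and constants:
\begin{equation}
\renewcommand{\arraystretch}{2.3}
\begin{array}{c|ccc}
&\text{I}&\text{II}&\text{III}\\ \hline
\displaystyle\int_w&\displaystyle\sum_{w\in\mathbb Z}&
\quad\displaystyle\frac1{2\pi}\int_0^{2\pi}dw\quad&
\displaystyle\int_{-\infty}^{\infty}dw\\
R_{pqr}&\dfrac{f_{pq}f_{qr}}{f_{pr}}&
\dfrac1\pi\,\dfrac{\hat f_{pq}\hat f_{qr}}{\hat f_{pr}}&
e^{-\gamma_q}\dfrac{\hat f_{pq}\hat f_{qr}}{\hat f_{pr}}
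\end{array}
\label{R}
\end{equation}
Here\footnote{The factor $e^{-\gamma_q}$ in regime III is absent from
eq.\ (4.28) of \cite{AP}. We explain the difference in section \ref{s5}.}
\begin{equation}
f_{pq}=\frac{\Gamma(\alpha_{pq})\Gamma(\bb_{pq})\Gamma(1-\ba_{pq})}
{\Gamma(\beta_{pq})\Gamma(\bb_{pq}-\ba_{pq})},\qquad
\hat f_{pq}=\frac{\Gamma(\ba_{pq})\Gamma(1-\ba_{pq})}
{\Gamma(\bb_{pq}-\ba_{pq})}.
\label{f}
\end{equation}
In regime I we ask only that the parameters (\ref{par}) be nonintegers and
that $f_{pr}\ne0$, so that all terms are defined. In regimes II and III the
spins $a,b,c$ are distinct, and the three numbers
\begin{equation}
\mu_1=1+\lambda_p-\lambda_r,\qquad\mu_2=\lambda_r-\lambda_q,\qquad
\mu_3=\lambda_q-\lambda_p,
\label{mu}
\end{equation}
whose sum is $1$, have positive real parts. This is the principal domain
of \cite{AP}, and it is the whole domain of absolute convergence.

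The fourth identity is the two-sided sum. Let $x_j$ and $y_j$ be complex
numbers, with no $x_j$ an integer, that obey the Saalsch\"utz and
periodicity conditions
\begin{equation}
x_1+x_2+x_3+2=y_1+y_2+y_3,\qquad
\prod_{j=1}^3\sin\pi x_j=\prod_{j=1}^3\sin\pi y_j.
\label{cond}
\end{equation}
Then
\begin{equation}
\sum_{n=-\infty}^{\infty}\prod_{j=1}^3\frac{\Gamma(x_j+n)}{\Gamma(y_j+n)}
=\frac{\pi^2}{\sin\pi x_2\,\sin\pi x_3}
\prod_{i=1}^3\frac{\Gamma(1+x_1-y_i)}{\Gamma(y_i-x_2)\Gamma(y_i-x_3)}.
\label{sum}
\end{equation}
This is eq.\ (5.19) of \cite{AP}, with the three factors $\Gamma(y_i-x_1)$
cancelled. We write $S$ for its left side and $T$ for its right side. For
$T$ to be defined, no $y_i-x_1$ may be a positive integer, and we assume
this.\footnote{At the excluded points (\ref{sum}) holds as a limit. The
series converges locally uniformly, so $S$ is continuous. Also, within the
linear condition, the periodicity condition defines an analytic
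hypersurface containing none of the excluded hyperplanes, so the remaining
points are dense in it.}

\subsection{Classical formulae}

We shall use the reflection formula $\Gamma(z)\Gamma(1-z)=\pi/\sin\pi z$,
its consequence $(z)_{-n}=(-1)^n/(1-z)_n$, and the locally uniform
estimate $\Gamma(x+n)/\Gamma(y+n)\sim n^{x-y}$ for $n\to+\infty$. Beyond
these we need only the beta integrals of Euler and Cauchy
\cite[5.12.1 and 5.12.5]{DLMF},
\begin{align}
\int_0^1\tau^{u-1}(1-\tau)^{v-1}\,d\tau
&=\frac{\Gamma(u)\Gamma(v)}{\Gamma(u+v)},&&\Re u,\ \Re v>0,
\label{euler}\\
\frac1\pi\int_{-\pi/2}^{\pi/2}(2\cos\xi)^{u+v-2}e^{i(u-v)\xi}\,d\xi
&=\frac{\Gamma(u+v-1)}{\Gamma(u)\Gamma(v)},&&\Re(u+v)>1.
\label{cauchy}
\end{align}

\section{The Star-Triangle Equations}\label{s3}

In this section we first check that regime I is an instance of
(\ref{sum}). We then prove regimes II and III by a single calculation.

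\subsection{Regime I}

Put $w=-n$ and, as in \cite{AP},
\[
\begin{aligned}
x_1&=\alpha_{pr}+a,&\quad x_2&=\ba_{qr}+b,&\quad x_3&=1-\bb_{pq}+c,\\
y_1&=\beta_{pr}+a,&y_2&=\bb_{qr}+b,&y_3&=1-\ba_{pq}+c.
\end{aligned}
\]
The left side of (\ref{ste}) becomes
\begin{equation}
\frac{\Gamma(\beta_{pr})\Gamma(\bb_{qr})\Gamma(1-\ba_{pq})}
{\Gamma(\alpha_{pr})\Gamma(\ba_{qr})\Gamma(1-\bb_{pq})}\,S.
\label{lhs1}
\end{equation}
The first condition (\ref{cond}) follows from (\ref{par}). The second
follows from (\ref{sines}), since
$(\gamma_p-\gamma_r)+(\gamma_q+\gamma_r)-(\gamma_p+\gamma_q)=0$. So
(\ref{sum}) lets us replace $S$ by $T$. By (\ref{par}), the nine Gamma
functions in $T$ have the arguments
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
i&1+x_1-y_i&y_i-x_2&y_i-x_3\\ \hline
1&\bb_{pr}-\ba_{pr}&\beta_{pq}+a-b&\beta_{qr}+a-c\\
2&\alpha_{pq}+a-b&\bb_{qr}-\ba_{qr}&\bb_{pr}+b-c\\
3&\alpha_{qr}+a-c&\quad1-\ba_{pr}-b+c\quad&\bb_{pq}-\ba_{pq}
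\end{array}
\]
and the factor in front of them is
$(-1)^{b+c}\Gamma(\ba_{qr})\Gamma(1-\ba_{qr})\Gamma(\bb_{pq})\Gamma(1-\bb_{pq})$.
For $a=b=c=0$ we read off that (\ref{lhs1}) equals $f_{pq}f_{qr}/f_{pr}$.
For general spins it acquires the further factor
\[
\frac{(\alpha_{pq})_{a-b}}{(\beta_{pq})_{a-b}}\cdot
\frac{(-1)^{b+c}}{(\bb_{pr})_{b-c}\,(1-\ba_{pr})_{c-b}}\cdot
\frac{(\alpha_{qr})_{a-c}}{(\beta_{qr})_{a-c}}
=W_{pq}(a-b)\,\wb_{pr}(b-c)\,W_{qr}(a-c),
\]
which gives (\ref{ste}).

\subsection{Regimes II and III}\label{s32}

Write $[xy]\equiv|s(x-y)|$. Dividing the integrand of (\ref{ste}) by the
three weights on the right side, we obtain $e^EJ$, with
\begin{equation}
J=[aw]^{\mu_1-1}[bw]^{\mu_2-1}[cw]^{\mu_3-1}\,
[bc]^{\mu_1}[ac]^{\mu_2}[ab]^{\mu_3}
\end{equation}
and
\begin{equation}
\begin{aligned}
E={}&\gamma_p\,\{\epsilon(a-w)+\epsilon(w-c)-\epsilon(a-b)-\epsilon(b-c)\}\\
{}+{}&\gamma_q\,\{\epsilon(a-b)+\epsilon(b-w)+\epsilon(w-c)-\epsilon(a-c)\}\\
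{}+{}&\gamma_r\,\{\epsilon(b-w)-\epsilon(a-w)+\epsilon(a-c)-\epsilon(b-c)\}.
\end{aligned}
\label{E}
\end{equation}
In regime III we close the line by a point at infinity, so that in both
regimes $a,b,c$ cut the contour into three arcs.

On the arc $ab$, which avoids $c$, we substitute the cross-ratio
\[
\tau=\frac{[aw][bc]}{[ab][cw]},\qquad
1-\tau=\frac{[bw][ac]}{[ab][cw]},\qquad
\left|\frac{d\tau}{dw}\right|=s'(0)\,\frac{[ac][bc]}{[ab][cw]^2}.
\]
The second formula is Ptolemy's theorem. The third holds because
$s(a-w)/s(c-w)$ has derivative $s'(0)s(a-c)/s(c-w)^2$. Thus $\tau$ runs
once through $(0,1)$, and
$s'(0)J\,|dw|=\tau^{\mu_1-1}(1-\tau)^{\mu_2-1}|d\tau|$. From (\ref{euler})
we find
\begin{equation}
s'(0)\int_{ab}J\,dw=M\sin\pi\mu_3,\qquad
M\equiv\frac{\Gamma(\mu_1)\Gamma(\mu_2)\Gamma(\mu_3)}{\pi}.
\label{arc}
\end{equation}
By the symmetry of $J$, the arcs $bc$ and $ca$ give $M\sin\pi\mu_1$ and
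$M\sin\pi\mu_2$.

Next we evaluate $E$. In regime III it depends only on the order of the
four spins, and it changes sign when that order is reversed. For distinct
spins in $[0,2\pi)$ we may use
$\epsilon_{\rm II}(x)=\epsilon_{\rm III}(x)+x/2\pi+\half$ in (\ref{E}).
The linear term cancels in each line and the constant survives only in the
second, so that
\[
E_{\rm II}=E_{\rm III}+\gamma_q.
\]
Since $E_{\rm II}$ is unchanged by rotations of the circle, both depend
only on the cyclic order. It is therefore enough to take $a<b<c$, for which
(\ref{E}) gives $E_{\rm III}=-\gamma_r,\ \gamma_q,\ -\gamma_p$ on the arcs
$ab$, $bc$, $ca$ respectively. Adding the three arcs, we have
\begin{equation}
\int_we^EJ=\pi^{-1}e^{\gamma_q}MK_\pm\quad\text{(II)},\qquad\quad
\int_we^EJ=MK_\pm\quad\text{(III)},
\label{total}
\end{equation}
where
\begin{equation}
K_\pm=e^{\pm\gamma_q}\sin\pi\mu_1+e^{\mp\gamma_p}\sin\pi\mu_2
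+e^{\mp\gamma_r}\sin\pi\mu_3,
\end{equation}
and the sign is the orientation of the triple $(a,b,c)$. Finally,
\begin{equation}
\begin{aligned}
\half(K_--K_+)={}&\sinh\gamma_p\,\sin\pi(\lambda_r-\lambda_q)
+\sinh\gamma_q\,\sin\pi(\lambda_p-\lambda_r)\\
&+\sinh\gamma_r\,\sin\pi(\lambda_q-\lambda_p)
\end{aligned}
\label{det}
\end{equation}
is the determinant with rows $(\sinh\gamma,\cos\pi\lambda,\sin\pi\lambda)$
taken at $p,q,r$. By (\ref{curve}) its first two columns are proportional.
Hence $K_+=K_-$, and (\ref{ste}) holds with the constant (\ref{total}).

\subsection{The constant $R_{pqr}$}

It remains to bring (\ref{total}) to the form (\ref{R}). For the pairs
$pr$, $qr$, $pq$ the difference $\bb-\ba$ equals $\mu_1$, $1-\mu_2$,
$1-\mu_3$. These are not integers, so by (\ref{sines}) no $\ba$ is an
integer. The second equation (\ref{sines}) now says
\[
\sin\pi\mu_3\,\cot\pi\ba_{pq}=e^{\gamma_p+\gamma_q}+\cos\pi\mu_3,\qquad
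\sin\pi\mu_2\,\cot\pi\ba_{qr}=e^{\gamma_q+\gamma_r}+\cos\pi\mu_2.
\]
Using the reflection formula in (\ref{f}), together with
$\ba_{pr}=\ba_{pq}+\ba_{qr}$, we get
\begin{align*}
\frac{\hat f_{pq}\hat f_{qr}}{\hat f_{pr}}
&=M\sin\pi\mu_2\,\sin\pi\mu_3\,(\cot\pi\ba_{pq}+\cot\pi\ba_{qr})\\
&=M\bigl(e^{\gamma_p+\gamma_q}\sin\pi\mu_2
+e^{\gamma_q+\gamma_r}\sin\pi\mu_3+\sin\pi\mu_1\bigr)
=e^{\gamma_q}MK_-.
\end{align*}
This completes the proof for regimes II and III.

\section{Two-Sided Hypergeometric Sum}\label{s4}

In this section we prove (\ref{sum}), making no use of section \ref{s3}.

\subsection{Meaning of the two conditions}

Let $t_j(n)=\Gamma(x_j+n)/\Gamma(y_j+n)$ and $t=t_1t_2t_3$. By
(\ref{cond}) no $y_j$ is an integer. For $n\to+\infty$ we have
\begin{equation}
t_j(n)\sim n^{x_j-y_j},\qquad
t_j(-n)\sim\frac{\sin\pi y_j}{\sin\pi x_j}\,n^{x_j-y_j},
\label{asym}
\end{equation}
the latter by the reflection formula. The two conditions (\ref{cond})
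therefore amount to
\begin{equation}
n^2\,t(n)\to1\qquad\text{both for }n\to+\infty\text{ and for }n\to-\infty.
\label{tails}
\end{equation}

\subsection{The recurrence}

Put $P=(y_1-x_2)(y_1-x_3)$ and $Q=(1+x_1-y_2)(1+x_1-y_3)\ne0$. Then
\[
(n+x_1)(n+x_2)(n+x_3)-(n+y_1)(n+y_2-1)(n+y_3-1)=P\,(n+x_1)-Q\,(n+y_1).
\]
Indeed, the Saalsch\"utz condition makes the left side linear in $n$, and
the two sides agree at $n=-x_1$ and at $n=-y_1$. (The case $x_1=y_1$
follows by continuity.) Multiplication by $t(n)/(n+y_1)$ gives
\begin{equation}
U(n+1)-U(n)=P\,\frac{n+x_1}{n+y_1}\,t(n)-Q\,t(n),
\label{tele}
\end{equation}
where $U(n)\equiv(n+y_2-1)(n+y_3-1)\,t(n)$.

Let $S_m$ and $T_m$ denote $S$ and $T$ with $x_1$ and $y_1$ both raised by
$m$. We sum (\ref{tele}) over all $n$. By (\ref{tails}) the left side gives
$1-1=0$, and so
\begin{equation}
Q\,S=P\,S_1.
\label{rec}
\end{equation}
By inspection also $Q\,T=P\,T_1$. Thus it suffices to prove (\ref{sum})
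after raising $x_1$ and $y_1$ by one, a step that preserves all our
hypotheses. As $S$ and $T$ are symmetric in the $y_i$, we may equally well
raise $x_1$ together with $y_2$ or with $y_3$. Doing so often enough, we
can assume
\begin{equation}
\Re(y_2-x_2)\ge1,\qquad\Re(y_3-x_3)\ge1,\qquad
\text{and hence}\quad\rho\equiv\Re(x_1-y_1)\ge0.
\label{wlog}
\end{equation}

\subsection{Solution of the recurrence}

Iterating (\ref{rec}) $m$ times, we have
\[
S=\left\{\frac{m^{x_1-y_1}\,(y_1-x_2)_m\,(y_1-x_3)_m}
{(1+x_1-y_2)_m\,(1+x_1-y_3)_m}\right\}
\sum_{n=-\infty}^\infty\frac{t_1(n+m)}{m^{x_1-y_1}}\,t_2(n)\,t_3(n).
\]
Now let $m\to\infty$. The quotient in the sum tends to $1$ for each $n$. It
is $O((1+|n|)^\rho)$ uniformly in $m$, by (\ref{asym}) and
$1+|n+m|\le2m(1+|n|)$. Since $t_2t_3=O((1+|n|)^{-\rho-2})$, dominated
convergence applies. In the braces we use
$(z)_m/(m^z\,\Gamma(m))\to1/\Gamma(z)$, and the powers of $m$ cancel by the
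Saalsch\"utz condition. We arrive at
\begin{equation}
S=\frac{\Gamma(1+x_1-y_2)\Gamma(1+x_1-y_3)}
{\Gamma(y_1-x_2)\Gamma(y_1-x_3)}\sum_{n=-\infty}^\infty t_2(n)\,t_3(n).
\label{red}
\end{equation}

The last sum is Dougall's ${}_2\mathrm H_2$ \cite{Do}. We evaluate it by
the classical Fourier argument, in the manner of Ramanujan \cite{Ra}. For
$j=2,3$ the function
$F_j(\xi)=(2\cos\xi)^{y_j-x_j-1}e^{i(x_j+y_j-1)\xi}$ is bounded on
$|\xi|<\pi/2$, by (\ref{wlog}). Its Fourier coefficients follow from
(\ref{cauchy}) with $u=y_j+n$ and $v=1-x_j-n$:
\[
\frac1\pi\int_{-\pi/2}^{\pi/2}F_j(\xi)\,e^{2in\xi}\,d\xi
=(-1)^n\,\frac{\sin\pi x_j}{\pi}\,\Gamma(y_j-x_j)\,t_j(n).
\]
By Parseval's formula, the sum over $n$ of the product of these two
coefficients is $\pi^{-1}\int F_2(\xi)F_3(-\xi)\,d\xi$. This is
(\ref{cauchy}) again, now with $u=y_2-x_3$ and $v=y_3-x_2$, so that
$u+v-1=1+x_1-y_1$. Therefore
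\begin{equation}
\sum_{n=-\infty}^\infty t_2(n)\,t_3(n)
=\frac{\pi^2}{\sin\pi x_2\,\sin\pi x_3}\,
\frac{\Gamma(1+x_1-y_1)}{\prod_{i=2}^3\Gamma(y_i-x_2)\Gamma(y_i-x_3)}.
\end{equation}
Inserting this in (\ref{red}) gives $S=T$. This proves (\ref{sum}), and
with it the star-triangle equation in regime I.

\section{Discussion}\label{s5}

The proof has used no property of the $N$-state model, no dual weights and
no analytic continuation. The separation of the three regimes in \cite{AP}
is replaced by one application of dominated convergence.

The conditions on the parameters also acquire a plain meaning. Without the
periodicity condition, the sum of (\ref{tele}) would leave the boundary
term $1-\prod_j(\sin\pi y_j/\sin\pi x_j)$, and the recurrence would be
inhomogeneous. Likewise, (\ref{total}) was derived with no relation between
$\gamma$ and $\lambda$. Weights of the form (\ref{w23}) in the principal
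domain therefore satisfy a star-triangle equation if and only if the
determinant (\ref{det}) vanishes.

Finally, we return to the factor $e^{-\gamma_q}$ in regime III. The
normalization (4.27) of \cite{AP} omits a factor $A^{-1/2}$ that is required
by eq.\ (3.25) there, where $A=e^{\gamma_p-\gamma_q}$ for $W_{pq}$ and
$A=e^{\gamma_p+\gamma_q}$ for $\wb_{pq}$. Restoring it in all six weights
multiplies the constant by $e^{-\gamma_q}$, in agreement with (\ref{R}). As
a check, take $k=3/5$, $k'=4/5$ and
$(\theta_p,\theta_q,\theta_r)=(-\pi/2,0,\pi/2)$, with each $\gamma$ real and
each $|\lambda|<\half$. Then $e^{\gamma_q}=2$ and the three arcs add up to
$50M/17$, whereas $\hat f_{pq}\hat f_{qr}/\hat f_{pr}=100M/17$. The weights
and their integrability are not affected.

\appendix
\section{The Weights as Large-$N$ Limits}\label{sA}

In this appendix we recover (\ref{w1}) and (\ref{w23}) from the $N$-state
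weights. Let $(\alpha,\beta,g)$ stand for
$(\alpha_{pq},\beta_{pq},\gamma_p-\gamma_q)$ or for
$(\ba_{pq},\bb_{pq},\gamma_p+\gamma_q)$, with $\alpha$ not an integer. The
corresponding $N$-state weight, eq.\ (3.1) of \cite{AP}, is defined by
\[
W^{(N)}(0)=1,\qquad
\frac{W^{(N)}(j+1)}{W^{(N)}(j)}
=e^{g/N}\,\frac{\sin(\pi(j+\alpha)/N)}{\sin(\pi(j+\beta)/N)}.
\]
The function $h(z)=\log(\sin(\pi z)/\pi z)$ is analytic for $|z|<1$.
Taylor's formula gives, uniformly for $|j|\le N/2$,
\[
h\Bigl(\frac{j+\alpha}N\Bigr)-h\Bigl(\frac{j+\beta}N\Bigr)
=(\alpha-\beta)\Bigl[h\Bigl(\frac{j+1}N\Bigr)-h\Bigl(\frac jN\Bigr)\Bigr]
+O(N^{-2}).
\]
The bracket telescopes, so that uniformly for $|n|\le N/2$
\begin{equation}
W^{(N)}(n)=e^{gn/N}\,\frac{(\alpha)_n}{(\beta)_n}
\left(\frac{\sin(\pi n/N)}{\pi n/N}\right)^{\alpha-\beta}
\bigl(1+O(N^{-1})\bigr).
\label{lim}
\end{equation}

For fixed $n$ the limit is (\ref{w1}). For large $|n|$, (\ref{asym}) and
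(\ref{sines}) show that $(\alpha)_n/(\beta)_n$ behaves as
$|n|^{\alpha-\beta}\Gamma(\beta)/\Gamma(\alpha)$, with an extra factor $e^g$
when $n<0$. If $2\pi n/N\to x\ne0$, then (\ref{lim}) is asymptotic to
$(N/\pi)^{\alpha-\beta}\Gamma(\beta)/\Gamma(\alpha)$ times the weight of
regime II. If $n/L\to x\ne0$, with $L\to\infty$ and $L/N\to0$, it is
asymptotic to $e^{g/2}L^{\alpha-\beta}\Gamma(\beta)/\Gamma(\alpha)$ times
the weight of regime III.

\end{document}
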